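\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,booktabs}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\congest}{$\mathsf{CONGEST}$\xspace}
\newcommand{\header}[1]{\medskip\emph{\underline{#1}}}
\newcommand{\mach}[2]{\langle #1\rangle_{#2}}

\title{A Sharp Threshold for Distributed Load Balancing\\ on Unrelated Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
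In \emph{load balancing on unrelated machines}, job $j$ has an arbitrary size
$s_{ij}$ on machine $i$, and the jobs must be assigned so that the largest
machine load is as small as possible. We consider the \congest model, where
the $n$ jobs and machines are the nodes of the network. Bernstein, Gupta and
Wang recently gave a $(2+\eps)$-approximation in polylogarithmically many
rounds. For ratios below $2$, the best known lower bound was
$\widetilde\Omega(\sqrt n+D)$ rounds on networks of diameter $D$.

\medskip
We prove that for every constant $\eps>0$, a $(2-\eps)$-approximation requires
$n^{2-o(1)}$ rounds. This holds for randomized algorithms, on networks of
diameter at most $8$, with only two distinct sizes. Collecting the whole input
at one node takes $O(n^2)$ rounds, so the complexity jumps from polylogarithmic
to essentially the largest possible at the ratio $2$. The bound is
unconditional, is nearly tight at every edge density, and degrades only
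polynomially in $\eps$. We also show that the general Santa Claus problem needs
$n^{2-o(1)}$ rounds for every approximation factor $n^{o(1)}$.

\medskip
Our main tool is a \emph{projection system}. It encodes an index in $[n]$ as a
subset of a universe of size $n^{o(1)}$, in such a way that capacity constraints
can test the index for equality. The test is sound even if each element of the
subset makes its own claim about the index.
\end{abstract}

\section{Introduction}

An instance of \emph{load balancing} is a bipartite graph $G=(J\cup M,E)$ of
\emph{jobs} and \emph{machines}, with a size $s_{ij}>0$ on each edge. Every job
must be assigned to a neighboring machine. The \emph{load} of a machine is the
total size of the jobs it receives, and the objective is to minimize the maximum
load, also called the \emph{makespan}. The machines are \emph{unrelated}: the
sizes of one job on different machines can be arbitrary. We write
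$n=|J|+|M|$.

The classical algorithms of Lenstra, Shmoys and Tardos \cite{LST90,ST93} give a
$2$-approximation in polynomial time. Very recently, Azar, Panigrahi and Vardi
\cite{APV26} showed that no smaller constant is possible in polynomial time,
assuming the Almost-Exponential Time Hypothesis. Such a result does not limit
distributed algorithms, whose nodes may compute without restriction and pay only
for communication.

\paragraph{Distributed Model.}
We use the \congest model \cite{Pel00}, with $G$ as the network. A node starts
out knowing $n$, its identifier, and its incident edges with their sizes. In each
synchronous round it may send $O(\log n)$ bits over each incident edge. If sizes
have $O(\log n)$ bits, one node can learn a connected instance, solve it exactly,
and distribute the answer in $O(|E|)=O(n^2)$ rounds.

\paragraph{Distributed Load Balancing.}
A line of work on the \emph{restricted assignment} case, where a job has the
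same size on all of its machines, led to a $(1+\eps)$-approximate fractional
solution in polylogarithmically many rounds \cite{ABL20,ALPZ21}. Bernstein, Gupta
and Wang \cite{BGW26} then handled unrelated machines, and obtained an integral
$(2+\eps)$-approximation in $\poly(\log n/\eps)$ rounds.

They also observed that a ratio below $2$ needs $\widetilde\Omega(\sqrt n+D)$
rounds, because it solves bipartite perfect matching \cite{AKO18}. That bound
leaves a lot of room. Problems such as minimum spanning tree have the same lower
bound and are considered efficiently solvable. Moreover, no reduction from
matching can give a bound much larger than $n$, since matching itself takes only
$O(n\log n)$ rounds \cite{AKO18}. So the cost of improving on \cite{BGW26} was
unknown:
\begin{quote}
Question 1: \emph{Can the ratio $2$ be beaten in $\widetilde O(\sqrt n+D)$
rounds, or at least polynomially faster than by collecting the whole input?}
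\end{quote}

\paragraph{Distributed Santa Claus.}
The max-min counterpart of load balancing is the \emph{Santa Claus} problem
\cite{BS06}. Gifts are given to children so as to maximize the smallest total
value received by a child. In the restricted case a gift has the same value to
all children who want it. For that case, de Vos, Wennmann, Baumecker, Maus and
Schager \cite{VWBMS26} gave an $O(\log n/\log\log n)$-approximation in
$(\sqrt n+D)\,n^{o(1)}$ rounds, and a nearly matching lower bound on the number
of rounds. For general values, a polylogarithmic approximation is known
sequentially in quasi-polynomial time \cite{CCK09}.
\begin{quote}
Question 2: \emph{Does the general Santa Claus problem have a polylogarithmic
approximation in a comparable number of rounds?}
\end{quote}
We show that the answer to both questions is no.

\subsection{Our Contributions}

\paragraph{First Contribution: Load Balancing.}
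Our main result determines, up to a factor $n^{o(1)}$, the round complexity of
every constant ratio below $2$.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]\label{thm:intro-lb}
For every constant $\eps>0$, a randomized \congest algorithm that computes a
$(2-\eps)$-approximation for load balancing on unrelated machines needs
$n^2/2^{O(\sqrt{\log n})}$ rounds. For $\eps$ as small as $n^{-c}$, where $c>0$
is a constant, it needs $\eps^{O(1)}\,n^{2-o(1)}$ rounds. Both bounds hold on
instances of diameter at most $8$ with two distinct sizes.
\end{theorem}

The bounds also apply to algorithms that only estimate the optimal makespan. On
graphs with $O(m)$ edges, for any $m$ between $n$ and $n^2$, they hold with $m$
in place of $n^2$. Thus collecting the input is nearly optimal at every density.
Together with \cite{BGW26}, we get the following picture for constant $\eps>0$.
\begin{center}
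\begin{tabular}{lll}
\toprule
Ratio & Lower bound & Upper bound\\
\midrule
$2+\eps$ & & $\poly(\log n)$ \cite{BGW26}\\
$2-\eps$, previously & $\widetilde\Omega(\sqrt n+D)$ \cite{AKO18} & $O(n^2)$\\
$2-\eps$, this paper & $n^{2-o(1)}$ & $O(n^2)$\\
\bottomrule
\end{tabular}
\end{center}
The transition is very narrow. For every $\gamma>0$ there is a $\beta>0$ such
that the ratio $2+n^{-\beta}$ is achievable in $O(n^{\gamma})$ rounds, while the
ratio $2-n^{-\beta}$ needs $\Omega(n^{2-\gamma})$ rounds. We do not know an
earlier example of a natural problem whose \congest complexity jumps from
polylogarithmic to nearly quadratic at a single constant ratio.

\begin{remark}
Suppose the sizes are integers in $[1,s_{\max}]$ and the optimum is $\lambda^*$.
The assignment of \cite{BGW26} has makespan at most $(2+\eps)\lambda^*$, and
their rounding step also bounds it by $(1+O(\eps))\lambda^*+s_{\max}$. Let $\eps$
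be a small multiple of $1/s_{\max}$. If $\lambda^*<2s_{\max}$, the first bound is
less than $2\lambda^*+1$. Otherwise the second is at most $2\lambda^*$. So the
ratio $2$ itself takes $\poly(s_{\max}\log n)$ rounds. For constant $\eps$, our
hard instances scale to integer sizes with $s_{\max}=n^{o(1)}$, and for such
instances the threshold is exactly $2$. We do not determine the complexity of the
ratio $2$ for arbitrary sizes, and our lower bound does not cover restricted
assignment.
\end{remark}

\paragraph{Second Contribution: Santa Claus.}
The same construction gives nearly quadratic hardness for very large
approximation factors.

\begin{theorem}[Informal version of Theorem~\ref{thm:santa}]
There is a constant $c>0$ such that, for $2\le\alpha\le n^c$, a randomized
\congest algorithm that computes an $\alpha$-approximation for the general Santa
Claus problem needs $n^{2-o(1)}/\alpha^{O(1)}$ rounds, even at constant diameter.
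\end{theorem}

In view of \cite{VWBMS26}, this separates the general problem from the restricted
one unconditionally: at constant diameter, a logarithmic approximation costs
$n^{2-o(1)}$ rounds for the first and $n^{1/2+o(1)}$ rounds for the second. Both
theorems also give lower bounds in other models (Corollary~\ref{cor:models}). For
example, a streaming algorithm with $p$ passes needs $n^{2-o(1)}/p$ bits of
memory to beat the ratio $2$ by a constant, for every $p$.

\subsection{Our Techniques}

We reduce from set disjointness. Alice and Bob hold sets $A,B\subseteq[N]^2$,
where $N=n^{1-o(1)}$. Each builds one side of a network, and only $n^{o(1)}$
edges join the two sides. The optimal makespan should be $1$ if $A$ and $B$ share
a pair $(a,b)$, and more than $2-\eps$ otherwise.

\header{From Schedules to Trees.}
Consider a machine filled with $k$ jobs of size $1/k$, each of which has size $1$
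on its other machines. Suppose a job of size $1$ arrives. To keep the load at
$1$, all $k$ small jobs must leave. To keep it at $2-\eps$, only $\eps k$ of them
must. The displaced jobs displace others in turn, so one extra job creates a
tree of moves. No machine can appear twice in this tree, because two jobs of
size $1$ give load $2$. We therefore want a graph that contains a $k$-ary tree if
$A\cap B\ne\emptyset$, and not even an $\eps k$-ary tree otherwise.

\header{Why Fingerprints Fail.}
Suppose the root of the tree chooses an index $a$ on Alice's side, and we want
to force Bob's side to use the same index. The cut is too small to have an edge
for each $a$. We could let different branches carry different short fingerprints
of $a$ across it. But each branch then picks its own index $a'$ on Bob's side,
and it can pick one that matches the fingerprint it carries. In a tree, branches
never meet again to compare their choices. The only interaction between branches
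is that they may not share a machine.

\header{Storing an Index in a Set.}
We use exactly that interaction. Alice's index $a$ is represented by a set $V_a$
of $k$ points from a small universe, and one branch crosses the cut at each
point. A single point says little about $a$. For instance, let $a$ be a
permutation of $[d]$, and let $V_a$ consist of all pairs $(x,y)$ where $x$ is a
string of length $d$ over a constant alphabet and $y$ is $x$ rearranged by $a$.
A point has $O(d)$ bits, while $a$ has $\Theta(d\log d)$ bits.

\header{Testing by Collisions.}
On Bob's side, a branch at the point $(x,y)$ first commits to a permutation $a'$.
Only afterwards does it split over all \emph{tests} $S\subseteq[d]$. Test $S$
erases the symbols of $x$ in the positions $S$, and keeps instead the symbols of
$y$ in the positions $a'(S)$. The result names the resource that the branch must
occupy. If $a'=a$, no information is lost, and different points occupy different
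resources. If $a'$ is far from $a$, then almost every test loses a constant
fraction of the symbols, and the branches collide massively.

Branches may try to avoid collisions by choosing different wrong permutations.
But for a fixed test, the choice of $a'$ matters only through the set $a'(S)$,
which has at most $2^d$ values. Over a large enough alphabet, this gain is much
smaller than the loss. So all wrong choices together fall into one small set of
resources. We call a structure with this property a \emph{projection system}.

\header{From Linear to Quadratic.}
With a machine for each index, this would give a nearly linear bound. To get a
quadratic one, each player chooses the pair $(a,b)$ in two steps, so that the
inputs are stored in edges. Now Alice's second index $b$ can vary from branch to
branch too. The analysis handles the two indices in order. A branch that is wrong
about $a$ falls into a small set determined by $a$. For a branch that is right
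about $a$, the first test loses nothing, so its outcome identifies the value of
$b$ on that branch. We can then apply the second test to that value.

\subsection{Related Work}

\textbf{Lower Bounds in \congest.} The two-party framework that we use is
standard. Censor-Hillel, Khoury and Paz \cite{CKP17} used it to prove nearly
quadratic bounds for exact problems such as minimum vertex cover. Bachrach et
al.\ \cite{BCDELP19} extended it to hardness of approximation, and showed its
limitations for several problems. Efron, Grossman and Khoury \cite{EGK20} used
more than two parties to prove a nearly quadratic bound for a
$(3/4+\eps)$-approximation of maximum independent set.

\textbf{Hardness of Allocation Problems.} The tree problem above is Max-Min
Degree Arborescence \cite{BCG09,BR23}. Its translation to Santa Claus, and from
there to makespan, is known \cite{BCG09,BR23,BLMRS24}, and we claim no novelty
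for that step. Trees whose branches look feasible but collide further down also
drive the integrality gaps in \cite{BS06,VW14,Bam25}.

The closest work is the conditional hardness result of Azar, Panigrahi and Vardi
\cite{APV26}. They too choose a long witness in stages, while vertices remember
only short labels. Their labels come from private information retrieval and make
a Directed Steiner Tree cheap by letting paths merge. They reach makespan through
a further reduction of polynomial size. Our gadget works directly with
collisions. It enlarges the instance by only a factor $n^{o(1)}$ and crosses a
cut of size $n^{o(1)}$, and a nearly quadratic round bound needs both properties.

\textbf{Streaming.} Lower bounds for load balancing in one pass were studied in
\cite{KR16,ABLLW25}. They concern unit sizes and much larger approximation
ratios. Our bound concerns unrelated sizes and holds for any number of passes.

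\section{The Reduction from Set Disjointness}

\subsection{Formal Problem Definitions}

For a load balancing instance $\calI$, let $\lambda^*(\calI)$ be its optimal
makespan. Logarithms are to base $2$.

\begin{defn}[Distributed Approximation and Estimation]\label{def:approx}
A \congest protocol is a \emph{$\rho$-approximation} if, on every instance
$\calI$, the following holds with probability at least $2/3$: each machine outputs
a set of neighboring jobs, these sets partition $J$, and every load is at most
$\rho\lambda^*(\calI)$. It is a \emph{$\rho$-estimation} if, with probability at
least $2/3$, the node with the smallest identifier outputs a number in
$[\lambda^*(\calI),\rho\lambda^*(\calI)]$. The nodes may use shared randomness
and unlimited local computation.
\end{defn}

\begin{defn}[Projection System]\label{def:ps}
An \emph{$(n,k,\delta)$-projection system} consists of a set $U$ of $k^2$
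\emph{points}, a set $T$ of $k$ \emph{tests}, a set $W$ of $k$ \emph{outcomes},
and the following objects for each index $a\in[n]$ and test $t\in T$:
\begin{itemize}[nosep]
\item a set $V_a\subseteq U$ of exactly $k$ points,
\item a map $\varphi_{a,t}:U\to W$, and
\item a set $Z_{a,t}\subseteq W$ with $|Z_{a,t}|\le\delta k$.
\end{itemize}
They must satisfy two properties.
\begin{enumerate}[nosep,label=(P\arabic*)]
\item\label{p1} For all $a$ and $t$, the map $\varphi_{a,t}$ is injective on $V_a$.
\item\label{p2} For all $a\ne a'$, we have
$\varphi_{a',t}(V_a)\subseteq Z_{a,t}$ for all but at most $\delta k$ tests $t$.
\end{enumerate}
A test for which this inclusion fails is \emph{exceptional for $(a,a')$}.
\end{defn}

It is essential that $Z_{a,t}$ does not depend on $a'$.

\subsection{Two Black Boxes}

The first black box is the classical lower bound for set disjointness.

\begin{lemma}[\cite{KS92,Raz92}]\label{lem:disj}
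Suppose Alice and Bob hold subsets $A$ and $B$ of a finite set $P$. Every
public-coin protocol that decides whether $A\cap B=\emptyset$, with error
probability at most $1/3$, communicates $\Omega(|P|)$ bits.
\end{lemma}

The second is proved in Section~\ref{sec:ps}.

\begin{lemma}[Small Projection Systems]\label{lem:ps}
There is a constant $C_0$ such that, for all large $n$ and all
$\delta\in(0,1/2]$, there is an $(n,k,\delta)$-projection system with
\[
2\le k\le\min\Big\{\delta^{-C_0}\,n^{C_0/\log\log n},\;\;
2^{\,C_0\,\delta^{-1}\log(1/\delta)\sqrt{\log n}}\Big\}.
\]
\end{lemma}

\subsection{The Instance}

Fix $\eps\in(0,1/2]$ and set $\delta=\eps^4/5$. Fix an $(n,k,\delta)$-projection
system with $k\ge2$, an integer $1\le N\le n$, and sets $A,B\subseteq[N]^2$. We
now define an instance $\calI(A,B)$.

\paragraph{Machines and Residents.}
The machines form six levels. We write $\mach{\cdot}{\ell}$ for a machine on
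level $\ell$. There is one machine for every value of the parameters in the first
column of Table~\ref{tab:instance}, where $a,b,a',b'\in[N]$, $u,v\in U$,
$t,t'\in T$ and $w,w'\in W$.

Each machine $i$ has its own $r_i$ \emph{resident} jobs, and we call $i$ their
\emph{home}. Here $r_i=k$ on levels $1,2,4,5$, $r_i=1$ on level $3$, and $r_i=0$
on level $6$. A resident of $i$ has size $1/r_i$ on $i$. It has size $1$ on the
machines listed in the last column of the table, and it has no other edges.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Machine & Its residents & Other machines of that resident\\
\midrule
$\mach{a}{1}$ & one for each $u\in V_a$ &
  $\mach{b,u}{2}$ for all $b$ with $(a,b)\in A$\\
$\mach{b,u}{2}$ & one for each $v\in V_b$ & $\mach{u,v}{3}$\\
$\mach{u,v}{3}$ & a single job & $\mach{a',u,v}{4}$ for all $a'\in[N]$\\
$\mach{a',u,v}{4}$ & one for each $t\in T$ &
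  $\mach{b',t,\varphi_{a',t}(u),v}{5}$ for all $b'$ with $(a',b')\in B$\\
$\mach{b',t,w,v}{5}$ & one for each $t'\in T$ &
  $\mach{t,w,t',\varphi_{b',t'}(v)}{6}$\\
$\mach{t,w,t',w'}{6}$ & none & \\
\bottomrule
\end{tabular}
\caption{The machines and residents of $\calI(A,B)$.}
\label{tab:instance}
\end{table}

\paragraph{The Root Job.}
There is also a \emph{root} job. It has no home, and it has size $1$ on every
machine of level $1$.

\paragraph{The Two Sides.}
Alice owns the root, the machines of levels $1$ to $3$, and the residents of
levels $1$ and $2$. Bob owns the machines of levels $4$ to $6$ and the residents
of levels $3$ to $5$.

To make the diameter small, each player also gets one \emph{spare} machine with
no residents, and one \emph{connector} job with no home. The connector has size
$1$ on every machine of that player, including the spare one. Finally, we may pad
the instance to any larger number of nodes by giving Bob more spare machines.

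\begin{lemma}[Shape of the Network]\label{lem:shape}
The instance $\calI(A,B)$ has the following properties.
\begin{enumerate}[nosep,label=(\alph*)]
\item Before padding it has at most $10Nk^5$ nodes. If it has at most $n$ nodes
after padding, then it has $O(n+(|A|+|B|)k^5)$ edges.
\item The node set does not depend on $A$ or $B$. The edges at Alice's nodes do
not depend on $B$, and those at Bob's nodes do not depend on $A$.
\item Exactly $k^4$ edges join the two sides.
\item The diameter is at most $8$, and all sizes are in $\{1/k,1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The six levels have $N$, $Nk^2$, $k^4$, $Nk^4$, $Nk^4$ and $k^4$ machines. With
the two spare machines, this is at most $4Nk^5$. The first five levels have $Nk$,
$Nk^3$, $k^4$, $Nk^5$ and $Nk^5$ residents. With the root and the connectors,
this is at most $6Nk^5$.

The edges that depend on $A$ join residents of level $1$ to machines of level
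$2$. There are $|A|k$ of them, all on Alice's side. The edges that depend on $B$
join residents of level $4$ to machines of level $5$. There are $|B|k^5$ of them,
all on Bob's side. Each of the other edges is the home edge of a resident, the
single further edge of a resident of level $2$ or $5$, an edge of the root or a
connector, or one of the $Nk^4$ edges into level $4$. Each type has $O(n)$ edges.
This proves (a) and (b).

The only edges between the sides join a machine of level $3$ to its resident,
which gives (c). For (d), every job is adjacent to some machine with the same
owner, so every node is within distance $2$ of its owner's connector. The two
connectors are joined by a path of length $4$, through a machine of level $3$,
its resident, and a machine of level $4$.
\end{proof}

\subsection{The Analysis}

Given an assignment, call a job a \emph{visitor} if it is not assigned to its
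home. The root and the connectors are always visitors. Every visitor has size $1$.

\begin{lemma}[Completeness]\label{lem:complete}
If $A\cap B\ne\emptyset$, there is an assignment in which every machine has
either no visitor, or one visitor and none of its residents. In particular,
$\lambda^*(\calI(A,B))=1$.
\end{lemma}

\begin{proof}
Let $(a,b)\in A\cap B$. Assign each connector to a spare machine and the root to
$\mach{a}{1}$. Then make the following moves, for all $u\in V_a$, $v\in V_b$ and
$t,t'\in T$.
\begin{enumerate}[nosep]
\item Move resident $u$ of $\mach{a}{1}$ to $\mach{b,u}{2}$.
\item Move resident $v$ of $\mach{b,u}{2}$ to $\mach{u,v}{3}$.
\item Move the resident of $\mach{u,v}{3}$ to $\mach{a,u,v}{4}$.
\item Move resident $t$ of $\mach{a,u,v}{4}$ to
$\mach{b,t,\varphi_{a,t}(u),v}{5}$.
\item Move resident $t'$ of $\mach{b,t,\varphi_{a,t}(u),v}{5}$ to
$\mach{t,\varphi_{a,t}(u),t',\varphi_{b,t'}(v)}{6}$.
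\end{enumerate}
All other residents stay at home. Steps 1 and 4 use existing edges because
$(a,b)$ is in both $A$ and $B$. Every machine that receives a visitor loses all
of its residents in the next step.

It remains to check that the destinations in each step are distinct. This is
clear in steps 1 to 3. In step 4, the destination determines $t$ and $v$, and by
\ref{p1} it also determines $u\in V_a$. In step 5, the destination determines $t$
and $t'$, and by \ref{p1} it determines both $u\in V_a$ and $v\in V_b$. So all
loads are at most $1$, and the root shows that $\lambda^*\ge1$.
\end{proof}

The next lemma is the heart of the reduction.

\begin{lemma}[Soundness]\label{lem:sound}
If $A\cap B=\emptyset$, then $\lambda^*(\calI(A,B))>2-\eps$.
\end{lemma}

\begin{proof}
Suppose some assignment has makespan at most $2-\eps$. Then each machine has at
most one visitor. If machine $i$ has a visitor, the residents that stay on $i$
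have total size at most $1-\eps$. Hence at least $\eps r_i$ of its residents are
visitors on the next level.

\emph{The tree of moves.} Let $g=\lceil\eps k\rceil\le k$. We build a tree of
machines, starting from the machine $\mach{a}{1}$ that holds the root job. For a
tree machine on level $1$, $2$, $4$ or $5$, choose $g$ of its residents that have
left. For a tree machine on level $3$, choose its only resident, which has left.
The machines holding the chosen residents are its children. Since no machine has
two visitors, all machines in the tree are distinct. The tree has $g^2$ machines
on level $4$, $g^3$ machines on level $5$, and $g^4$ leaves on level $6$.

The path from the top of the tree to a leaf has the form
\[
\mach{a}{1},\quad\mach{b,u}{2},\quad\mach{u,v}{3},\quad\mach{a',u,v}{4},\quad
\mach{b',t,w,v}{5},\quad\mach{t,w,t',w'}{6},
\]
where
\[
u\in V_a,\quad v\in V_b,\quad (a,b)\in A,\quad(a',b')\in B,\quad
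w=\varphi_{a',t}(u),\quad w'=\varphi_{b',t'}(v).
\]
The index $a$ is the same for all leaves. The index $b$ depends only on $u$,
because resident $u$ of $\mach{a}{1}$ is assigned to a single machine. We denote
it by $b(u)$. Since $A$ and $B$ are disjoint, every leaf has $a'\ne a$ or
$b'\ne b$. So every leaf has one of the following four types, and we bound the
number of each.

\begin{enumerate}
\item \emph{$a'\ne a$, and $t$ is exceptional for $(a,a')$.}
A tree machine on level $4$ determines $a'$, and its children have distinct tests
$t$. By \ref{p2}, at most $\delta k$ of these tests are exceptional. So there are
at most $g^2\cdot\delta k\cdot g\le\delta k^4$ leaves of this type.

\item \emph{$a'\ne a$, and $t$ is not exceptional for $(a,a')$.}
As $u\in V_a$, we have $w\in Z_{a,t}$. This set does not depend on $a'$. Level
$6$ has at most $k\cdot\delta k\cdot k\cdot k$ machines $\mach{t,w,t',w'}{6}$
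with $w\in Z_{a,t}$. The leaves are distinct machines, so at most $\delta k^4$ of
them have this type.

\item \emph{$a'=a$, $b'\ne b$, and $t'$ is exceptional for $(b,b')$.}
A tree machine on level $5$ determines $b'$, and its ancestor on level $2$
determines $b$. Its children have distinct tests $t'$. By \ref{p2}, there are at
most $g^3\cdot\delta k\le\delta k^4$ leaves of this type.

\item \emph{$a'=a$, $b'\ne b$, and $t'$ is not exceptional for $(b,b')$.}
Here $w=\varphi_{a,t}(u)$ with $u\in V_a$. By \ref{p1}, the pair $(t,w)$
determines $u$, and hence $b=b(u)$. As $v\in V_b$, we have $w'\in Z_{b(u),t'}$.
So each of the $k^3$ triples $(t,w,t')$ allows at most $\delta k$ values of $w'$.
Again the leaves are distinct, so at most $\delta k^4$ of them have this type.
\end{enumerate}

Adding up, $\eps^4k^4\le g^4\le4\delta k^4$. This contradicts $\delta=\eps^4/5$.
\end{proof}

\section{The Round Lower Bound}

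For a constant $C$, define
\[
\Lambda(n,\eps)=\min\Big\{\eps^{-C}\,n^{C/\log\log n},\;\;
2^{\,C\eps^{-5}\sqrt{\log n}}\Big\}.
\]

\begin{theorem}[Load Balancing Below $2$]\label{thm:main}
There are constants $c,C>0$ such that the following holds for all large $n$, all
$\eps\in[n^{-c},1/2]$, and all $m\in[n,n^2]$. Every $(2-\eps)$-approximation and
every $(2-\eps)$-estimation for load balancing needs at least $m/\Lambda(n,\eps)$
rounds on some instance with $n$ nodes, $O(m)$ edges and diameter at most $8$.
All sizes in this instance are in $\{1/k,1\}$, for an integer
$k\le\Lambda(n,\eps)$.
\end{theorem}

\begin{proof}
Take the projection system of Lemma~\ref{lem:ps} with $\delta=\eps^4/5$. If $c$
is small enough and $n$ is large, then $k\le n^{1/20}$. Let
$N=\lfloor n/(20k^5)\rfloor$, and fix any set $P\subseteq[N]^2$ with
\[
|P|=\min\{N^2,\lfloor m/k^5\rfloor\}=\Omega(m/k^{10}).
\]
For $A,B\subseteq P$, pad $\calI(A,B)$ to exactly $n$ nodes, and give the nodes
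identifiers that do not depend on $A$ or $B$. By Lemma~\ref{lem:shape}, the
instance has $O(m)$ edges and the required diameter and sizes.

Suppose a protocol runs in $R$ rounds on all these instances. By
Lemma~\ref{lem:shape}(b), each player can simulate the nodes that they own, using
public coins for the randomness. They only need to exchange the messages on the
$k^4$ edges between the sides, which costs $O(Rk^4\log n)$ bits.

For an approximation protocol, each player then announces whether all of their
machines have load at most $2-\eps$. For an estimation protocol, the owner of the
output node announces whether the estimate is at most $2-\eps$. Suppose the
protocol succeeds. If $A\cap B\neq\emptyset$, then $\lambda^*=1$ by
Lemma~\ref{lem:complete}, and all announcements are positive. If
$A\cap B=\emptyset$, then $\lambda^*>2-\eps$ by Lemma~\ref{lem:sound}, and some
announcement is negative.

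So the players decide disjointness on $P$ with error at most $1/3$, and
Lemma~\ref{lem:disj} gives
\[
R=\Omega\Big(\frac{|P|}{k^4\log n}\Big)=\Omega\Big(\frac{m}{k^{14}\log n}\Big).
\]
Finally, $\delta^{-1}=\eps^{-O(1)}$ and
$\delta^{-1}\log(1/\delta)=O(\eps^{-5})$. The two bounds on $k$ in
Lemma~\ref{lem:ps} therefore give $R\ge m/\Lambda(n,\eps)$ and
$k\le\Lambda(n,\eps)$ for a large enough $C$.
\end{proof}

Taking $m=n^2$ proves Theorem~\ref{thm:intro-lb}.

\begin{remark}[Machines with Speeds]
The round bound also holds for restricted assignment with speeds, where each edge
has size $s_{ij}=p_j/\sigma_i$. Give levels $1$ to $6$ the speeds
$1,k^{-1},k^{-2},k^{-2},k^{-3},k^{-4}$, and give the spare machines speed $1$.
Let $p_j=\sigma_i/r_i$ for a resident of machine $i$, and let $p_j=1$ for the root
and the connectors. This reproduces all sizes, except that a connector becomes
larger on some machines that are not spare. Lemmas~\ref{lem:complete}
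and~\ref{lem:sound} remain true after this change.
\end{remark}

\section{Santa Claus and Other Models}

\begin{defn}[Distributed Santa Claus]
An instance is a bipartite network of $n$ \emph{children} and \emph{gifts}, with a
positive value on each edge. An allocation gives each gift to at most one
neighboring child. Its value is the smallest total value received by a child. An
$\alpha$-approximation ends with each child knowing its gifts, and with
probability at least $2/3$ these form an allocation whose value is at least a
$1/\alpha$ fraction of the optimum.
\end{defn}

\begin{theorem}[Santa Claus]\label{thm:santa}
With $c$, $C$, $n$, $\eps$ and $m$ as in Theorem~\ref{thm:main}, every
$(1/\eps)$-approximation for Santa Claus needs at least $m/\Lambda(n,\eps)$ rounds
on some instance with $n$ nodes, $O(m)$ edges, constant diameter, and two distinct
values.
\end{theorem}

\begin{proof}
We translate $\calI(A,B)$, with the parameters from the proof of
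Theorem~\ref{thm:main}. Create a gift $g_i$ for every machine $i$ and a gift
$g_j$ for every resident $j$. Create a child $c_j$ for every job $j$ and a child
$c_i$ for every machine $i$ with $r_i>0$. The values are as follows.
\begin{itemize}[nosep]
\item Child $c_j$ has value $1$ for $g_i$ whenever $j$ can be a visitor on $i$.
If $j$ is a resident, then $c_j$ also has value $1$ for $g_j$.
\item Child $c_i$ has value $1$ for $g_i$, and value $1/r_i$ for $g_j$ for every
resident $j$ of $i$.
\end{itemize}
There are at most $20Nk^5\le n$ nodes. Each further spare machine adds exactly one
gift, so we can pad to $n$ nodes. Each node has the same owner as the job or
machine it comes from. The only edges between the sides join $c_i$ to $g_j$, for
a machine $i$ of level $3$ and its resident $j$, and there are $k^4$ of them.

There are $O(m)$ edges in total. An edge $(i,j)$ of $\calI(A,B)$ becomes a path
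of length at most $3$ between $g_i$ and $c_j$, and every other node is adjacent to
some $g_i$ or $c_j$. So the diameter is constant.

\emph{Completeness.} Suppose $A\cap B\ne\emptyset$, and take the assignment from
Lemma~\ref{lem:complete}. Give child $c_j$ the gift $g_i$ if $j$ is a visitor on
$i$, and the gift $g_j$ if $j$ is at home. Give child $c_i$ the gift $g_i$ if $i$
has no visitor, and otherwise the gifts $g_j$ of all its residents. No gift is
used twice, and every child receives value $1$.

\emph{Soundness.} Suppose some allocation has value at least $\eps$. For each job
$j$, choose one gift received by $c_j$. Assign $j$ to machine $i$ if this gift is
$g_i$, and to its home if this gift is $g_j$. Then each machine has at most one
visitor.

A machine with no visitor, or with no residents, has load at most $1$. If a
machine $i$ with residents has a visitor, then $c_i$ does not receive $g_i$. So
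$c_i$ receives the gifts $g_j$ of at least $\eps r_i$ residents, and none of these
residents is at home. Hence the load of $i$ is at most $2-\eps$. By
Lemma~\ref{lem:sound}, $A\cap B\ne\emptyset$.

So a $(1/\eps)$-approximate allocation has value at least $\eps$ if and only if
$A\cap B\ne\emptyset$. Each player can check this for their own children, and the
simulation in the proof of Theorem~\ref{thm:main} applies unchanged.
\end{proof}

\begin{corollary}[Other Models]\label{cor:models}
Let $n$ and $\eps$ be as in Theorem~\ref{thm:main}. The following bounds hold,
with error probability $1/3$ and a large enough constant $C$, for a
$(2-\eps)$-approximation of load balancing and for a $(1/\eps)$-approximation of
Santa Claus.
\begin{enumerate}[nosep,label=(\alph*)]
\item A streaming algorithm that makes $p$ passes over the edges, and then outputs
its solution, needs $n^2/(p\,\Lambda(n,\eps))$ bits of memory.
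\item In the broadcast congested clique, where in each round every node sends one
message of $O(\log n)$ bits to all nodes, $n/\Lambda(n,\eps)$ rounds are needed.
\end{enumerate}
\end{corollary}

\begin{proof}
Use the instances above with $m=n^2$, so that $|P|=\Omega(n^2/k^{10})$.

For (a), let the stream list the edges within Alice's side first, and then all
other edges. The players simulate each pass by exchanging the memory contents
twice. At the end, Bob holds the solution. The size or value of an edge is
determined by its endpoints, independently of $A$ and $B$, so he can evaluate the
solution and decide disjointness. By Lemma~\ref{lem:disj}, the memory has
$\Omega(|P|/p)$ bits.

For (b), one round can be simulated with $O(n\log n)$ bits, so the number of
rounds is $\Omega(|P|/(n\log n))$.
\end{proof}

\section{Constructing Projection Systems}\label{sec:ps}

We now prove Lemma~\ref{lem:ps}. We give one construction for each of its two
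bounds. In both, $q$ is a power of two, $d$ is a positive integer, and
\[
U=\ZZ_q^d\times\ZZ_q^d,\qquad W=\ZZ_q^d,\qquad k=q^d.
\]
Each set $V_a$ is the graph of a linear map from $\ZZ_q^d$ to itself, so it has
exactly $k$ points. Each map $\varphi_{a,t}$ keeps $d$ of the $2d$ coordinates of
a point.

\subsection{Permutations: Polynomial Dependence on the Error}

Let $q=2^{49}$. Let $d$ be the least integer with $e^{-d/192}\le\delta$ and
$(d/8)^{d/2}\ge n$. Then $d=O(\log(1/\delta)+\log n/\log\log n)$, so $k=2^{49d}$
satisfies the first bound of Lemma~\ref{lem:ps}.

\paragraph{The Sets.}
We need permutations $\pi_1,\dots,\pi_n$ of $[d]$ such that any two differ in at
least $d/2$ positions. At most $2^d\lfloor d/2\rfloor!$ permutations differ from
a given one in fewer than $d/2$ positions. A greedy choice therefore finds at
least
\[
\frac{d!}{2^d\lfloor d/2\rfloor!}\ge\frac{(d/2)^{d/2}}{2^d}=(d/8)^{d/2}\ge n
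\]
such permutations. Define
\[
V_a=\{(x,y)\in U: y_{\pi_a(i)}=x_i\text{ for all }i\in[d]\}.
\]

\paragraph{The Tests.}
Since $2^d$ divides $k$, we can associate a set $S(t)\subseteq[d]$ with each of
the $k$ tests so that all subsets occur equally often. For sets $S,Y\subseteq[d]$
of equal size, define $\psi_{S,Y}:U\to W$ as follows. The outcome
$\psi_{S,Y}(x,y)$ lists the symbols $x_i$ with $i\notin S$, followed by the
symbols $y_i$ with $i\in Y$, each in increasing order of $i$. For a test $t$ with
$S=S(t)$, let
\[
\varphi_{a,t}=\psi_{S,\pi_a(S)},\qquad
Z_{a,t}=\bigcup_{\substack{Y\subseteq[d],\ |Y|=|S|\\
|S\setminus\pi_a^{-1}(Y)|\ge d/48}}\psi_{S,Y}(V_a).
\]

\paragraph{Verification.}
On $V_a$, the outcome $\psi_{S,Y}(x,y)$ consists of the symbols $x_i$ with
$i\notin S$ or $i\in\pi_a^{-1}(Y)$, in an order fixed by $a$, $S$ and $Y$. If
$Y=\pi_a(S)$, it contains all symbols of $x$, which proves \ref{p1}.

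In general, the outcome does not depend on the symbols in the positions
$S\setminus\pi_a^{-1}(Y)$. So each set in the union defining $Z_{a,t}$ has at most
$q^{d-d/48}$ elements, and
\[
|Z_{a,t}|\le2^d\,q^{-d/48}\,k=2^{-d/48}\,k\le\delta k.
\]

For \ref{p2}, fix $a\ne a'$ and let $\tau=\pi_{a'}^{-1}\pi_a$. For
$Y=\pi_{a'}(S)$ we have
\[
S\setminus\pi_a^{-1}(Y)=\{i\in S:\tau(i)\notin S\}.
\]
A test can be exceptional only if this set has fewer than $d/48$ elements.

The permutation $\tau$ moves at least $d/2$ positions. A cycle of length
$\ell\ge2$ contains $\lfloor\ell/2\rfloor\ge\ell/3$ disjoint pairs $(i,\tau(i))$,
so there are at least $d/6$ disjoint such pairs in total. For a uniformly random
$S$, each pair has $i\in S$ and $\tau(i)\notin S$ with probability $1/4$,
independently of the others. The expected number of pairs where this happens is
at least $d/24$. By the Chernoff bound, it happens for fewer than $d/48$ pairs
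with probability at most $e^{-d/192}\le\delta$. This proves \ref{p2}.

\subsection{Matrices: A Smaller Universe for Constant Error}

Let $H$ be the least power of two with $H\ge2/\delta$. Let $L$ be the least power
of two with $L\ge12\delta^{-1}\ln n$, and let $q$ be the least power of two with
$q\ge H/\delta$. Set $d=\lceil\sqrt{LH}\rceil$. Then
$d=O(\delta^{-1}\sqrt{\log n})$ and $\log q=O(\log(1/\delta))$, so $k=q^d$
satisfies the second bound of Lemma~\ref{lem:ps}.

\paragraph{The Sets.}
We need functions $f_1,\dots,f_L:[n]\to[H]$ such that any two distinct indices
receive the same value under at most $\delta L$ of them. Choose the functions
independently and uniformly at random. For a fixed pair of indices, the expected
number of agreements is $L/H\le\delta L/2$. By the Chernoff bound, the pair fails
with probability at most $e^{-\delta L/6}\le n^{-2}$. There are fewer than $n^2$
pairs, so suitable functions exist.

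As $d^2\ge LH$, we can identify the pairs $(\ell,h)\in[L]\times[H]$ with distinct
cells of a $d\times d$ matrix. Let $X_a$ be the matrix with a $1$ in the cell
$(\ell,f_\ell(a))$ for each $\ell\in[L]$, and $0$ in every other cell. Define
\[
V_a=\{(x,X_ax):x\in\ZZ_q^d\}.
\]

\paragraph{The Tests.}
Both $k$ and $L$ are powers of two, and $k\ge4^{\sqrt L}\ge L$. So we can
associate a number $\ell(t)\in[L]$ with each of the $k$ tests so that all numbers
occur equally often. If the cell $(\ell,h)$ lies in row $i$ and column $j$, let
$\psi_{\ell,h}(x,y)$ be the vector $x$ with its entry $x_j$ replaced by $y_i$. For
a test $t$ with $\ell=\ell(t)$, let
\[
\varphi_{a,t}=\psi_{\ell,f_\ell(a)},\qquad
Z_{a,t}=\bigcup_{h\ne f_\ell(a)}\psi_{\ell,h}(V_a).
\]

\paragraph{Verification.}
Consider a cell $(\ell,h)$ in row $i$ and column $j$. On $V_a$ we have
\[
y_i=X_a[i,j]\,x_j+\sum_{j'\ne j}X_a[i,j']\,x_{j'}.
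\]
If $h=f_\ell(a)$, then $X_a[i,j]=1$. In this case $x_j$ can be recovered from
$y_i$ and the other entries of $x$, which proves \ref{p1}.

If $h\ne f_\ell(a)$, then $X_a[i,j]=0$. In this case the outcome does not depend
on $x_j$, so $|\psi_{\ell,h}(V_a)|\le q^{d-1}$. Hence
$|Z_{a,t}|\le Hq^{d-1}\le\delta k$.

Finally, for $a'\ne a$, a test $t$ can be exceptional only if
$f_{\ell(t)}(a')=f_{\ell(t)}(a)$. At most $\delta k$ tests have this property,
which proves \ref{p2}.

\begin{proof}[Proof of Lemma~\ref{lem:ps}]
Both constructions are $(n,k,\delta)$-projection systems with $k\ge2$. Use the
one with the smaller $k$.
\end{proof}

\end{document}
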